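\documentclass[pre,amsmath,amssymb]{revtex4}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Beyond All Orders in the Big Jump: An Exponentially Accurate Expansion for Stretched-Exponential Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of a sum of $n$ stretched-exponential random variables has two divergent expansions, one around the Gaussian center and one around the single big jump. We prove that their sum, with each series cut at an explicit growing order, gives the density with relative error at most $C\exp[-c\max(|x|^\beta,n^{\beta/(2-\beta)})]$, where $0<\beta<1$ is the stretching exponent. The bound holds for every $x$ and $n$, including at the condensation transition. We also determine the exact exponential rate of the truncation error of the big jump series throughout the condensed phase. For jump density proportional to $e^{-|\alpha\chi|^\beta}$ and $n\ll|x|^{2-\beta}$, the optimal order is $\beta|\alpha x/2|^\beta$, and the smallest error has the exponential weight of two jumps of length $x/2$. In comparison, the factorized expansion of Bassanoni and Hamdi retains a relative error of order $|x|^{3\beta-4}$ for each fixed $n\ge3$, even when optimally truncated. The results extend to continuous-time random walks (CTRWs) with arbitrary waiting times.
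\end{abstract}

\maketitle

\section{Introduction}

A sum of $n$ independent and identically distributed random variables (IID RVs) with stretched-exponential tails can reach a large value $x$ in two ways. Many summands can each contribute a little, as in the Central Limit Theorem (CLT), or one summand can carry a finite fraction of $x$, as in the Big Jump Principle (BJP) \cite{Chistyakov,VBB}. The two mechanisms exchange dominance at a first-order condensation transition, on the scale $x\propto n^{1/(2-\beta)}$.

The leading asymptotics are classical. A.~V.~Nagaev proved local and integral limit theorems in the different ranges of $x$ \cite{Nagaev68,Nagaev69}. Rozovskii \cite{Rozovskii} and Borovkov and Mogul'skii \cite{BM} treated general classes of distributions on the whole axis. These theorems determine the probability up to a factor $1+o(1)$. The rate function at the transition is given explicitly in Ref.~\cite{BKLP}. Corrections of finite order are known on the Gaussian side \cite{SS} and on the big jump side, where the expansion in derivatives of the tail appears in the work of Borovkov \cite{Borovkov} and of Barbe and McCormick \cite{BMc}. For power-law densities, Edgeworth terms and tail terms were combined in Ref.~\cite{LBBB}.

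Three recent papers address the probability density function (PDF) of the sum between the two limits. Smith \cite{Smith} derived the subleading large $n$ corrections in both phases, adding the two contributions near the transition. Bassanoni and Hamdi \cite{BH} expanded around the big jump at fixed $n$. They dropped the terms that couple different small jumps and cut the resulting divergent series at its numerically smallest term, without an error estimate. Burov \cite{Burov} wrote the PDF as an exact hierarchy of convolutions with a Gaussian and tested its first two truncations numerically, finding the largest deviations near the transition. To our knowledge, none of the earlier expansions has been shown to be accurate beyond algebraic orders uniformly in $x$ and $n$.

Here we obtain such an expansion. Both of the series that we use are known as formal objects. What is new is their control at orders that grow with $x$ and $n$. This gives an exponentially small relative error on the whole axis, and the exact rate of the smallest truncation error in the condensed phase. The latter agrees with the principle that the least term of an asymptotic series is set by an adjacent saddle point \cite{BerryHowls}. Our proof is probabilistic, since the convolution integral has cusps and its dimension grows with $n$.

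Section~\ref{sec:model} states the results. Section~\ref{sec:bj} treats the big jump series and its optimal truncation. Section~\ref{sec:trans} adds the Edgeworth series and crosses the transition, and Section~\ref{sec:ctrw} deals with CTRWs. Three appendices contain the supporting estimates.

\section{Model and Main Results}
\label{sec:model}

As in Ref.~\cite{BH}, the jumps $\chi_i$ are IID RVs with PDF
\begin{equation}
\label{f}
f(\chi)=\widetilde N e^{-V(\chi)},\qquad V(\chi)=|\alpha\chi|^\beta,\qquad 0<\beta<1,
\end{equation}
where $\alpha^2=\Gamma(3/\beta)/\Gamma(1/\beta)$ makes the variance equal to one. Let $\phi(x|n)$ be the PDF of $S_n=\chi_1+\dots+\chi_n$. It is even, so we take $x\ge0$. The odd moments of a jump vanish, and the even ones are $m_l=\alpha^{-l}\Gamma((l+1)/\beta)/\Gamma(1/\beta)$. In terms of the formal series $\mathcal M(z)=\sum_l m_lz^l/l!$, the moments of the sum are
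\[
\mu_l(n)=\E[S_n^l]=l!\,[z^l]\mathcal M(z)^n .
\]
The letters $c,C$ denote positive constants whose values may change from line to line.

The large parameter is $\lambda=V(x)$. The transition is located at $x=x_c$, where the big jump carries a fraction $y_c$ of the sum \cite{BKLP,Smith}:
\begin{equation}
y_c=\frac{2(1-\beta)}{2-\beta},\qquad
\nu_c=\frac{y_c^{1-\beta}}{2-\beta},\qquad
x_c=\Big(\frac{\alpha^\beta n}{\nu_c}\Big)^{1/(2-\beta)},\qquad
\lambda_c=V(x_c)\propto n^{\beta/(2-\beta)} .
\end{equation}
Note that $n\lambda/x^2=\nu_c(x_c/x)^{2-\beta}$.

\subsection{One expansion for the CLT and BJP regimes}

Expanding the weight $f(x-S_{n-1})$ of the big jump in powers of $S_{n-1}$ gives the big jump series
\begin{equation}
\label{B}
B_L(x|n)=\sum_{l<L,\ l\text{ even}}T_l,\qquad
T_l=n\,\frac{f^{(l)}(x)}{l!}\,\mu_l(n-1)=nf(x)\,\frac{d_l}{x^l}\,\mu_l(n-1),
\end{equation}
with $B_0=0$. The $d_l$ are the coefficients of Ref.~\cite{BH}, generated by
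\begin{equation}
\label{d}
\sum_{l\ge0}d_lv^l=\frac{f(x-vx)}{f(x)}=\exp\{\lambda[1-(1-v)^\beta]\}.
\end{equation}
They are positive, because $1-(1-v)^\beta$ has positive Taylor coefficients. Since Eq.~\eqref{B} uses the moments of $S_{n-1}$, it includes all the mixed terms.

Around the Gaussian we use the Edgeworth series, ordered by the degree of the Hermite polynomials $\mathrm{He}_j$ (the Gram--Charlier ordering):
\begin{equation}
\label{E}
E_K(x|n)=\frac{e^{-x^2/2n}}{\sqrt{2\pi n}}\sum_{j<K}\frac{e_j(n)}{n^{j/2}}\,\mathrm{He}_j\Big(\frac{x}{\sqrt n}\Big),
\qquad e_j(n)=[z^j]\,e^{-nz^2/2}\mathcal M(z)^n .
\end{equation}
The orders $K$ and $L$ are always even, and $\lceil\cdot\rceil_2$ denotes rounding up to an even integer.

\medskip\noindent\textbf{Result 1.}
{\itshape Fix $0<\theta<\beta\nu_c^{\beta/(1-\beta)}$ and set
\begin{equation}
\label{orders}
K=\lceil\theta\lambda_c\rceil_2,\qquad
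L=\begin{cases}
\big\lceil\max\{\beta2^{-\beta}\lambda,\ \beta y_c^{\beta-1}\lambda_c\}\big\rceil_2, & x\ge x_c\sqrt{1-y_c},\\
0, & x<x_c\sqrt{1-y_c}.
\end{cases}
\end{equation}
There are $c,C>0$, depending only on $\beta$ and $\theta$, such that for all $n\ge1$ and $x\ge0$,
\begin{equation}
\label{main}
\left|\frac{E_K(x|n)+B_L(x|n)}{\phi(x|n)}-1\right|\le C\,e^{-c\max(\lambda,\lambda_c)} .
\end{equation}}

The approximation is a finite sum of elementary functions. Its relative error decays faster than every power of $x$ and of $n$, whichever of the two becomes large.

\subsection{The truncation error}

Now let $x\to\infty$, with $n$ depending on $x$ so that
\begin{equation}
\label{limit}
n\lambda/x^2\to\nu\in[0,\infty).
\end{equation}
The condensed phase is $\nu<\nu_c$. The value $\nu=0$ covers all $n=o(x^{2-\beta})$, including fixed $n$. We write $a\lesssim b$ if $a\le e^{o(\lambda)}b$, and $a\asymp b$ if also $b\lesssim a$. The rate function is
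\begin{equation}
\label{I}
I(u)=\min_{y\ge0}J_u(y),\qquad J_u(y)=y^\beta+\frac{(u-y)_+^2}{2\nu},
\end{equation}
and $\phi(x|n)\asymp e^{-\lambda I(1)}$. For $\nu=0$ the fraction is $+\infty$ if $y<u$ and $0$ otherwise, so that $I(u)=u_+^\beta$. For $\kappa>0$ define
\begin{equation}
\label{Theta}
\Theta(\kappa)=A(\kappa)+D(\kappa),\qquad
A(\kappa)=\max_{0<v\le1}\{(1-v)^\beta+\kappa\log v\},\qquad
D(\kappa)=\min_{u>0}\{I(u)-\kappa\log u\}.
\end{equation}
For $\nu\le\nu_c$, let $y_1$ be the positive minimizer of $J_1$ and put $\kappa_1=\beta y_1^{\beta-1}(1-y_1)$.

The partial sums $B_L$ increase to infinity, so one of them may equal $\phi$ by accident. We therefore measure the error on two consecutive truncations:
\[
\mathcal R_L=\max\{|\phi-B_L|,\ |\phi-B_{L+2}|\}.
\]

\noindent\textbf{Result 2.}
{\itshape Assume \eqref{limit} with $n\ge2$ and $\nu\le\nu_c$. If $L/\lambda\to\kappa\in(\kappa_1,\infty)$, then
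\begin{equation}
\label{profile}
\mathcal R_L\asymp\exp\Big[-\lambda\min\Big\{\Theta(\kappa),\frac1{2\nu}\Big\}\Big].
\end{equation}
The function $\Theta$ has a unique maximizer $\kappa_*$ on $(\kappa_1,\infty)$, and the minimum over all even orders satisfies
\begin{equation}
\label{best}
\min_L\mathcal R_L\asymp\exp\Big[-\lambda\min\Big\{\Theta(\kappa_*),\frac1{2\nu}\Big\}\Big].
\end{equation}
This rate exceeds $I(1)$ if and only if $\nu<\nu_c$. For $\nu=0$, the optimal order and the relative error are
\begin{equation}
\label{far}
L^*\sim\beta\Big(\frac{\alpha x}{2}\Big)^\beta,\qquad
\frac{\mathcal R_{L^*}}{\phi(x|n)}\asymp\exp\big[-(2^{1-\beta}-1)(\alpha x)^\beta\big].
\end{equation}}

Thus the big jump series alone is exponentially accurate in the whole condensed phase, and this accuracy ends at the transition. For $\nu=0$ the absolute error is $\asymp f(x/2)^2$. This is the weight of the saddle point between two cusps of the convolution integral, where two jumps share the displacement equally.

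\section{Truncation of the big jump series}
\label{sec:bj}

Let $F_R(X|n)=(f\one_{\chi\le R})^{*n}(X)$ be the part of $\phi(X|n)$ in which no jump exceeds $R$, with $F_\infty=\phi$ and $F_0=0$. We show that $B_L$ approximates $\phi-F_R$, for a threshold $R$ determined by $L$.

\subsection{A remainder formula for arbitrary $n$}

Let $g(u)=\sum_lg_lu^l$, with $W=\sum_l|g_l|R^l<\infty$. For every complex $u$,
\begin{equation}
\label{taylor}
\Big|g(u)\one_{|u|\le R}-\sum_{l<L}g_lu^l\Big|\le W\,|u/R|^L .
\end{equation}
Indeed, $|u/R|^l\le|u/R|^L$ holds for the omitted terms inside the disc, and for the retained terms outside it. Suppose that $g$ is also defined for real $u<-R$ and that $|g|\le W$ there. Then, for real $u$, the indicator can be replaced by $\one_{u\le R}$ if the right side is doubled.

Take $n\ge2$, $L\ge2$, $0<v<1$ and $w=1-v$. Apply the one-sided form of \eqref{taylor} to $g(u)=f(x-u)$ with $R=vx$. The $d_l$ are positive, so $W=f(wx)$. Averaging over $u=S_{n-1}$ gives
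\begin{equation}
\label{step1}
\big|\,n\E[f(x-S_{n-1});\,S_{n-1}\le vx]-B_L\big|\le 2nf(wx)\frac{\mu_L(n-1)}{(vx)^L}.
\end{equation}
Let $Z$ count the jumps larger than $wx$. The first term in \eqref{step1} equals $\phi(x|n)\,\E[Z\,|\,S_n=x]$. The identity $1=Z+\one_{Z=0}-(Z-1)_+$ therefore yields
\[
\phi(x|n)=n\E[f(x-S_{n-1});\,S_{n-1}\le vx]+F_{wx}(x|n)-\Delta .
\]
Since $(Z-1)_+\le\binom Z2$,
\[
0\le\Delta\le\binom n2\iint_{\chi_1,\chi_2>wx}f(\chi_1)f(\chi_2)\,\phi(x-\chi_1-\chi_2|n-2)\,d\chi_1d\chi_2,
\]
where $\phi(\cdot|0)$ is a delta function. Put $\zeta=\chi_1+\chi_2-wx$. Concavity of $V$ on $[0,\infty)$ gives $f(\chi_1)f(\chi_2)\le f(wx)f(\zeta)$, and at fixed $\zeta$ the range of $\chi_1$ has length at most $\zeta$. Hence
\[
\Delta\le n^2f(wx)\int_0^\infty\zeta f(\zeta)\,\phi(vx-\zeta|n-2)\,d\zeta .
\]
The range $\zeta\le x$ contributes at most $x\phi(vx|n-1)$ to this integral. If $\beta\lambda\ge1$, then $\zeta f(\zeta)$ decreases for $\zeta>x$, and that range contributes at most $xf(x)$. We obtain, for $\beta\lambda\ge1$,
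\begin{equation}
\label{remainder}
\big|\phi-B_L-F_{wx}\big|\le f(wx)\left\{\frac{2n\,\mu_L(n-1)}{(vx)^L}+n^2x\big[\phi(vx|n-1)+f(x)\big]\right\}.
\end{equation}
Omitted arguments are always $(x|n)$.

\subsection{Large-order behavior}

Assume \eqref{limit}, and let $X/x\to u\ge0$ and $L/\lambda\to\kappa\in(0,\infty)$. Appendix~\ref{app:ld} proves that, for fixed $0\le a<a'\le\infty$ and $w>0$,
\begin{align}
\phi(X|n)&\asymp e^{-\lambda I(u)},\label{LDa}\\
F_{a'x}(X|n)-F_{ax}(X|n)&\lesssim\exp\Big[-\lambda\min\Big\{\inf_{a\le y\le a'}J_u(y),\ (a')^\beta+I(u-a')\Big\}\Big],\label{LDb}\\
\mu_L(n)/x^L&\asymp e^{-\lambda D(\kappa)},\label{LDc}\\
F_{wx}(x|n)&\gtrsim e^{-\lambda/2\nu}\qquad(\nu>0).\label{LDd}
\end{align}
The second entry in \eqref{LDb} is absent if $a'=\infty$. Appendix~\ref{app:d} shows that $f(x)d_L\asymp e^{-\lambda A(\kappa)}$. Powers of $x$ and $n$ are $e^{o(\lambda)}$, and \eqref{limit} is unchanged when $n$ is replaced by $n-1$. Thus, for $n\ge2$,
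\begin{equation}
\label{term}
T_L\asymp e^{-\lambda\Theta(\kappa)}.
\end{equation}

Write $h(y)=\beta y^{\beta-1}$. The maximizer $v=v(\kappa)$ in $A(\kappa)$ is the unique root in $(0,1)$ of
\begin{equation}
\label{v}
\kappa=v\,h(1-v).
\end{equation}
It increases with $\kappa$. From now on $w=1-v(\kappa)$. Choosing $u=v$ in the definition of $D$ shows that
\begin{equation}
\label{barrier}
\Theta(\kappa)\le w^\beta+I(v)\le J_1(w).
\end{equation}
By \eqref{LDc}, the first term on the right of \eqref{remainder} is $\asymp e^{-\lambda\Theta(\kappa)}$. The second is $\lesssim e^{-\lambda\Theta(\kappa)}$, by \eqref{LDa}, \eqref{barrier} and $I(v)\le1$. Therefore, for every finite $\nu$ and every $\kappa>0$,
\begin{equation}
\label{key}
\big|\phi-B_L-F_{wx}\big|\lesssim e^{-\lambda\Theta(\kappa)} .
\end{equation}
Up to the size of its first omitted term, the series accounts for exactly those trajectories that contain a jump larger than $wx$.

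We also need cruder bounds that do not require $l/\lambda$ to have a positive limit. Put $\gamma=1/\beta-1$. For even $l\ge2$ and $n\ge2$,
\begin{equation}
\label{crude}
\big[c\,(l/\lambda)^\gamma\big]^l\le\frac{T_l}{nf(x)}\le\big[Cn\,(l/\lambda)^\gamma\big]^l,
\end{equation}
where the upper bound requires $l\le\lambda$. To see this, note that \eqref{d} gives $d_l\ge(\beta\lambda)^l/l!$. Taking $v=l/\lambda$ in \eqref{d} gives $d_l\le(e\lambda/l)^l$. Finally, $m_l\le\mu_l(n-1)\le n^lm_l$, and Stirling's formula places $m_l^{1/l}$ between two constant multiples of $l^{1/\beta}$.

\subsection{Divergence and optimal truncation}

We now prove Result 2. Appendix~\ref{app:var} shows that, for $\nu\le\nu_c$, the function $\Theta$ tends to $I(1)$ as $\kappa\downarrow\kappa_1$, increases strictly up to a point $\kappa_*>\kappa_1$, and decreases strictly afterwards. It also shows that, for $\nu>0$, the function $J_1$ first increases and then decreases on $[0,y_1]$.

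Let $\kappa>\kappa_1$, so that $w<y_1$ by \eqref{v}. The minimum of $J_1$ on $[0,w]$ is then $J_1(0)=1/2\nu$ or $J_1(w)$, and it is infinite if $\nu=0$. Equations \eqref{LDb} and \eqref{barrier} give
\[
F_{wx}\lesssim e^{-\lambda\min\{\Theta(\kappa),\,1/2\nu\}} .
\]
Together with \eqref{key}, this is the upper bound in \eqref{profile}. If $\Theta(\kappa)\le1/2\nu$, the lower bound follows from $\mathcal R_L\ge T_L/2$ and \eqref{term}. If $\Theta(\kappa)>1/2\nu$, it follows from \eqref{LDd} and \eqref{key}.

For \eqref{best} we must exclude better orders outside this range. Take any sequence of orders and pass to a subsequence on which $L/\lambda$ has a limit in $[0,\infty]$. If the limit is infinite, then $\mathcal R_L\ge T_L/2\to\infty$ by \eqref{crude}. If the limit is at most $\kappa_1$, choose $\kappa'\in(\kappa_1,\kappa_*)$ and even orders $L'\sim\kappa'\lambda$, $L''\sim\kappa_*\lambda$. All terms are positive and $F_{wx}\ge0$, so \eqref{term} and \eqref{key} give
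\[
\phi-B_L\ge T_{L'}+(\phi-B_{L''})\ge T_{L'}-e^{-\lambda\Theta(\kappa_*)+o(\lambda)}\asymp e^{-\lambda\Theta(\kappa')}.
\]
Letting $\kappa'\downarrow\kappa_1$ yields $\mathcal R_L\gtrsim e^{-\lambda I(1)}$. Since $I(1)\le\min\{\Theta(\kappa_*),1/2\nu\}$, this proves \eqref{best}.

We always have $\Theta(\kappa_*)>I(1)$, while $1/2\nu>I(1)$ holds exactly when $\nu<\nu_c$. For $\nu=0$, Appendix~\ref{app:var} gives $\kappa_*=\beta2^{-\beta}$ and $\Theta(\kappa_*)=2^{1-\beta}$, which is \eqref{far}. This completes the proof.

For $\nu=0$, Eqs.~\eqref{term} and \eqref{crude} also place the smallest term at $l\sim\beta(\alpha x/2)^\beta$. With $n=2$, this is the large $x$ law of the order that was located numerically in Ref.~\cite{BH}.

\subsection{Fixed $n$ and the mixed terms}

Fix $n\ge2$ and an even $L\ge2$. Choose $0<\epsilon\le\beta2^{-\beta}$ so that $Cn\epsilon^\gamma\le1/2$ in \eqref{crude}. For $L\le l\le\epsilon\lambda$ we then have $T_l/nf\le2^{L-l}[Cn(l/\lambda)^\gamma]^L$, and these terms sum to $O(\lambda^{-\gamma L})$. The remainder after order $\epsilon\lambda$ is exponentially small by \eqref{profile}. Since $\lambda^{-\gamma}\propto\lambda/x$, we recover the fixed-order expansion
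\begin{equation}
\label{poincare}
\frac{\phi(x|n)}{nf(x)}=\sum_{l<L}\frac{d_l}{x^l}\mu_l(n-1)+O\big((\lambda/x)^L\big).
\end{equation}

The approximation of Ref.~\cite{BH} is $nf(x)G(x)^{n-1}$, where $G$ is the series \eqref{poincare} for $n=2$. By Result 2, the optimally truncated $G$ equals $\phi(x|2)/2f(x)$ up to an exponentially small error. We can therefore compare $G^{n-1}$ with \eqref{poincare} order by order.

In both expansions the coefficient of $x^{-l}$ is a polynomial in $\lambda$ with leading term $(\beta\lambda)^l\mu_l(n-1)/l!$. Their difference at order $l$ is thus $O(\lambda^{l-1}/x^l)$. The orders $l=0,2$ agree. At $l=4$ we use $\mu_4(n-1)=(n-1)m_4+6\binom{n-1}2$ and find the difference $\binom{n-1}2(6d_4-d_2^2)/x^4$. Here
\[
2d_2=\beta^2\lambda^2+\beta(1-\beta)\lambda,\qquad
24d_4=\beta^4\lambda^4+6\beta^3(1-\beta)\lambda^3+O(\lambda^2).
\]
Taking $L$ large enough in \eqref{poincare}, we conclude that for fixed $n\ge3$
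\begin{equation}
\label{BHerror}
\frac{\phi(x|n)}{nf(x)G(x)^{n-1}}-1\sim\binom{n-1}{2}\beta^3(1-\beta)\,\alpha^{3\beta}x^{3\beta-4},\qquad x\to\infty .
\end{equation}
Keeping the mixed terms turns this algebraic error into the exponential error \eqref{far}.

\section{Crossing the condensation transition}
\label{sec:trans}

Equation~\eqref{key} leaves out the trajectories without a big jump. We now show that $E_K$ supplies them. Put
\[
b=(\theta/\beta)^{1/\beta},\qquad R=bx_c,\qquad s_c=x_c/n .
\]
The condition on $\theta$ reads $b^{1-\beta}<\nu_c$. It implies $b<y_c$ and $V(R)/R=b^{\beta-1}\nu_cs_c>s_c$. We can therefore fix $\epsilon>0$ and $\rho<1$ such that
\[
\sigma=(1+2\epsilon)s_c,\qquad \sigma'=(1+3\epsilon)s_c=\rho\,V(R)/R .
\]
As $n\to\infty$ we have $s_c\to0$, $ns_c^2=\lambda_c/\nu_c$ and $K=\beta V(R)+O(1)$.

\subsection{The Edgeworth series at large order}

We prove that, as $n\to\infty$ and uniformly in $x$,
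\begin{align}
|F_R(x|n)-E_K(x|n)|&\le e^{-x^2/2n-c\lambda_c}, && 0\le x\le(1+\epsilon)x_c,\label{fluid}\\
|E_K(x|n)|&\le e^{-s_cx+ns_c^2/2+o(\lambda_c)}, && x\ge0.\label{Etail}
\end{align}

\emph{The truncated generating function.} Let $M(z)=\int_{-\infty}^Re^{z\chi}f(\chi)\,d\chi$, where $z=s+ik$ and $0\le s\le\sigma'$. By concavity, $s\chi\le\rho V(\chi)$ for all $\chi\le R$. Hence $f(\chi)\max(1,e^{s\chi})\le\widetilde Ne^{-(1-\rho)V(\chi)}$ on the range of integration, and Taylor's formula gives
\begin{equation}
\label{M}
M(z)=1+z^2/2+O\big(|z|^3+e^{-c\lambda_c}\big),\qquad |z|\le1 .
\end{equation}
Let $M_K(z)=\sum_{j<K}m_jz^j/j!$. Apply the one-sided form of \eqref{taylor} to $g(\chi)=e^{z\chi}$. Stirling's formula gives $m_K/R^K=e^{-V(R)+O(\log K)}$, so on the half disc $|z|\le\sigma'$, $s\ge0$,
\begin{equation}
\label{MK}
|M(z)-M_K(z)|\le2e^{\sigma'R}\,m_K/R^K\le e^{-c\lambda_c}.
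\end{equation}
The polynomial $M_K$ is even, so $M_K(z)=1+z^2/2+O(s_c^3)$ on the full disc $|z|\le\sigma'$. Since $ns_c^3=o(\lambda_c)$, the entire function $H(z)=e^{-nz^2/2}M_K(z)^n$ is bounded there by $e^{o(\lambda_c)}$. By Cauchy's estimate, its Taylor coefficients satisfy $\sum_j|H_j|\sigma^j\le e^{o(\lambda_c)}$. Moreover, $H_j=e_j(n)$ for $j<K$.

Write $P_K(z)=\sum_{j<K}e_j(n)z^j$. Applying \eqref{taylor} to $H$, and then \eqref{MK}, we get for $0\le s\le\sigma'$
\begin{equation}
\label{PK}
\big|e^{-nz^2/2}M(z)^n\one_{|z|\le\sigma}-P_K(z)\big|\le e^{o(\lambda_c)}|z/\sigma|^K+e^{-c\lambda_c}.
\end{equation}

\emph{Inversion.} Along the line $z=s+ik$ we have, for $n\ge2$,
\begin{equation}
\label{inv}
F_R(x|n)=\int\frac{dk}{2\pi}\,e^{-zx}M(z)^n,\qquad
E_K(x|n)=\int\frac{dk}{2\pi}\,e^{-zx+nz^2/2}P_K(z).
\end{equation}
The ratio $K/n\sigma^2$ tends to $\theta\nu_c/(1+2\epsilon)^2<1$, and $|z/\sigma|^K\le\exp[\frac K2(|z|^2/\sigma^2-1)]$. For $0\le s\le(1+\epsilon)s_c$ it follows that
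\begin{equation}
\label{gauss}
\int e^{-nk^2/2}|z/\sigma|^K\,dk\le C\exp\Big[-\frac K2\Big(1-\frac{s^2}{\sigma^2}\Big)\Big]\le e^{-c\lambda_c}.
\end{equation}
Taking $s=s_c$ and using $|P_K(z)|\le e^{o(\lambda_c)}(1+|z/\sigma|^K)$ proves \eqref{Etail}.

For \eqref{fluid} take $s=x/n$, so that $e^{-zx+nz^2/2}=e^{-x^2/2n-nk^2/2}$. By \eqref{PK} and \eqref{gauss}, it remains only to bound the part $|z|>\sigma$ of the first integral in \eqref{inv}. There $|k|\ge\epsilon s_c$ and $|z|\le C|k|$. For a small fixed $k_0$, Eq.~\eqref{M} then gives $|M(z)|\le e^{s^2/2-k^2/4}$ when $|k|\le k_0$. This range contributes at most $e^{-x^2/2n-c\lambda_c}$.

By dominated convergence, $M(s+ik)$ tends to the characteristic function of $f$, uniformly in $s$ and $k$. Hence $|M|\le q_0<1$ for $|k|>k_0$. Plancherel's theorem bounds $\int|M|^2dk$ by a constant, so this range contributes at most $Cq_0^{n-2}$. Since $x^2/n=O(\lambda_c)$ and $\lambda_c=o(n)$, Eq.~\eqref{fluid} follows.

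\subsection{Adding the two series}

We now prove Result 1. Put $\Lambda=\max(\lambda,\lambda_c)$. A bound on $\Lambda$ leaves finitely many $n$ and a compact range of $x$, where the left side of \eqref{main} is bounded. Call a quantity \emph{negligible} along a sequence $(x,n)$ if its modulus is eventually at most $e^{-c\Lambda}\phi$ for some $c>0$.

If Result 1 failed, there would be a sequence with $\Lambda\to\infty$ and relative error at least $e^{-o(\Lambda)}$. It is therefore enough to show that every sequence with $\Lambda\to\infty$ has a subsequence along which $\phi-E_K-B_L$ is negligible. We may assume that $x/x_c\to p\in[0,\infty]$, that $n$ is constant or diverges, and that $L$ is always zero or always positive.

If $L>0$, then $p\ge\sqrt{1-y_c}$ and \eqref{limit} holds with $\nu=\nu_cp^{\beta-2}$. Appendix~\ref{app:var} shows that the limit $\kappa$ of $L/\lambda$ satisfies
\begin{equation}
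\label{gap}
\Theta(\kappa)>I(1),\qquad\text{and}\qquad \kappa>\kappa_1\ \text{ if }\nu\le\nu_c .
\end{equation}
By \eqref{key}, $\phi-B_L-F_{wx}$ is then negligible for $n\ge2$. We distinguish three cases.

\emph{Condensed phase, $p>1$.} By \eqref{profile} and \eqref{gap}, $\phi-B_L$ is negligible (it vanishes if $n=1$). We must check that $E_K$ is negligible too. For constant $n$ it is a fixed polynomial times a Gaussian, so assume $n\to\infty$ and use \eqref{Etail}. If $p=\infty$, then $(s_cx-ns_c^2/2)/\lambda\ge(x/x_c)^{1-\beta}/2\nu_c\to\infty$. If $p<\infty$, then with $u_c=1/p$,
\[
\frac{s_cx-ns_c^2/2}{\lambda}\to I(u_c)+(1-u_c)\frac{u_c}{\nu}>I(1),
\]
because $I'(u)<u_c/\nu$ for $u>u_c$ (Appendix~\ref{app:var}).

\emph{Gaussian phase, $p<1$.} Here $n\to\infty$. We apply \eqref{LDa} and \eqref{LDb} with $x_c$ as the reference scale, so that $\nu=\nu_c$ and $u=p$. The only minimizer of $J_p$ is $0$. Hence $\phi=e^{-x^2/2n+o(\lambda_c)}$, and $\phi-F_{ax_c}$ is negligible for every $a>0$. With $a=b$, Eq.~\eqref{fluid} shows that $\phi-E_K$ is negligible. If $L>0$, any $a<wp$ shows that $\phi-F_{wx}$ is negligible, and therefore so is $B_L$.

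\emph{Transition, $p=1$.} Both $F_{bx_c}-E_K$ and $\phi-B_L-F_{wx}$ are negligible, so we only have to compare the two thresholds. We have $b<y_c$, and $w<y_1=y_c$ by \eqref{gap}. Choose $0<a<a'<y_c$ with $b,w\in(a,a')$. Since $I$ is quadratic on $[0,1]$, we have $(a')^\beta+I(1-a')=J_1(a')$, and \eqref{LDb} gives
\[
|F_{wx}-F_{bx_c}|\le F_{a'x}-F_{ax}\lesssim\exp\Big[-\lambda\min_{a\le y\le a'}J_1(y)\Big].
\]
This is negligible because the only minimizers of $J_1$ are $0$ and $y_c$. Result 1 is proved.

The proof also identifies the two phases at coexistence. For $x\sim x_c$, the probability that no jump exceeds $bx_c$, given $S_n=x$, equals $E_K/(E_K+B_L)+O(e^{-c\lambda_c})$.

\section{CTRW}
\label{sec:ctrw}

Let the jumps be separated by IID waiting times $\tau_i>0$ with PDF $\psi$, independent of the jumps. Let $n_t$ be the number of jumps up to time $t$, with law $Q_t(n)$. For $x>0$ the propagator is $P(x,t)=\sum_{n\ge1}Q_t(n)\phi(x|n)$. We do not assume that $\langle\tau\rangle$ is finite.

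\subsection{General waiting times}

The error in Result 1 is relative and uniform in $n$, so it survives the average over $n$. For all $\psi$, $t$ and $x>0$, with the orders \eqref{orders},
\begin{equation}
\label{ctrwall}
\Big|P(x,t)-\sum_{n\ge1}Q_t(n)\big[E_K(x|n)+B_L(x|n)\big]\Big|\le Ce^{-c\lambda}P(x,t).
\end{equation}
In the tail, the average can be written in closed form.

\medskip\noindent\textbf{Result 3.}
{\itshape Fix $\psi$. Let $x\to\infty$, $t=o(x^{2-\beta})$ and $L\sim\beta(\alpha x/2)^\beta$. Then
\begin{equation}
\label{ctrw}
\Big|P(x,t)-\sum_{l<L}p_l(t)f^{(l)}(x)\Big|\lesssim e^{-2^{1-\beta}\lambda},\qquad
p_l(t)=\sum_{j\le l/2}\frac{\langle n_t(n_t-1)\cdots(n_t-j)\rangle}{j!}\,[z^l]\big(\mathcal M(z)-1\big)^j .
\end{equation}}

To prove this, put $\hat\psi=\langle e^{-\tau}\rangle<1$. Markov's inequality gives
\[
Q_t(n)\le\Prob(\tau_1+\dots+\tau_n\le t)\le e^t\hat\psi^{\,n},
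\]
so all moments of $n_t$ are finite. Expanding $n\mathcal M^{n-1}$ in powers of $\mathcal M-1$ shows that the sum in \eqref{ctrw} equals $\sum_nQ_t(n)B_L(x|n)$.

Choose an integer $n_0$ with $t+\lambda\ll n_0\ll x^{2-\beta}$. Result 2 holds along every sequence with $2\le n\le n_0$, and $B_L=\phi$ for $n=1$. Hence $|\phi-B_L|\lesssim e^{-2^{1-\beta}\lambda}$ uniformly for $n\le n_0$.

For $n>n_0$ we use that $\mu_L(n)$ increases with $n$. Minkowski's inequality, applied to blocks of $n_0$ jumps, gives
\[
\mu_L(n)\le\lceil n/n_0\rceil^L\mu_L(n_0)\le e^{Ln/n_0}x^L .
\]
The last step uses \eqref{LDc} and $D(\beta2^{-\beta})=2^{-\beta}(1+\beta\log2)>0$. Since $f(x)\sum_ld_l=\widetilde N$, we have $B_L\le n\widetilde N[1+\mu_L(n)/x^L]$. Also $\phi\le\widetilde N$. The terms $n>n_0$ thus contribute at most
\[
3\widetilde Ne^t\sum_{n>n_0}n\big(\hat\psi\,e^{L/n_0}\big)^n\le e^{-cn_0}.
\]
As $n_0\gg\lambda$, Result 3 follows.

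\subsection{Exponential waiting times}

For $\psi(\tau)=e^{-\tau}$ the factorial moments in \eqref{ctrw} equal $t^{j+1}$, and $p_l(t)=[z^l]\,t\,e^{t(\mathcal M(z)-1)}$. The expansion begins
\begin{equation}
P(x,t)\simeq tf(x)+\frac{t^2}{2}f''(x)+\frac{m_4t^2+3t^3}{24}f^{(4)}(x)+\frac{m_6t^2+15m_4t^3+15t^4}{720}f^{(6)}(x)+\cdots .
\end{equation}
Its first two terms agree with Ref.~\cite{BH}. The later ones differ, because they include the mixed terms and involve factorial moments in place of $\langle n_t(n_t-1)^j\rangle$.

\section{Conclusions}

The Edgeworth series and the big jump series, each cut at a growing order, together determine the PDF of the sum up to an exponentially small relative error for all $x$ and $n$. No interpolating function is needed. Each series sums the trajectories on one side of a threshold for the largest jump, and at the transition the trajectories between the two thresholds are exponentially rare. In the condensed phase we also found the optimal order of the big jump series and the exact rate of its error.

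The rates in Result 2 are sharp. The constants in Result 1 have not been evaluated or optimized, so we make no numerical claim for moderate $x$ and $n$. The proofs concern the density \eqref{f}. An extension to other jump laws would need assumptions beyond their leading tail, since the expansion involves derivatives of $f$ of unbounded order.

\appendix

\section{Large deviation estimates}
\label{app:ld}

We use the classical splitting into small and large jumps \cite{Nagaev69,BKLP}. If $0\le s\le V(R)/2R$, then $f(\chi)\max(1,e^{s\chi})\le\widetilde Ne^{-V(\chi)/2}$ for $\chi\le R$. The truncated mean is nonpositive, so Taylor's formula gives
\begin{equation}
\label{chernoff}
\int_{-\infty}^Re^{s\chi}f(\chi)\,d\chi\le1+\frac{s^2}2+Cs^3,\qquad
F_R(X|m)\le\widetilde Ne^{-sX+n(s^2/2+Cs^3)}\quad(1\le m\le n).
\end{equation}

\emph{Proof of \eqref{LDb}.} Fix $\nu'>\nu$ and $0<\eta<1$. Choose $\delta>0$ so small that $\delta<a'$, that $\delta<a$ if $a>0$, and that $(u+1)/\nu'\le\delta^{\beta-1}/2$. Use \eqref{chernoff} with $R=\delta x$ and $s=u'_+\lambda/\nu'x$. For large $x$, all $u'\le u+1$ and $1\le m\le n$, this gives
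\[
F_{\delta x}(u'x|m)\le\widetilde N\exp[-\lambda(u'_+)^2/2\nu'] .
\]
Classify trajectories by their jumps $y_1x,\dots,y_jx$ above $\delta x$, and assign them the cost
\[
\mathcal C=\sum_iy_i^\beta+\frac{(X/x-\sum_iy_i)_+^2}{2\nu'} .
\]
For each large jump write $f=\widetilde Ne^{-(1-\eta)V}e^{-\eta V}$, and put $\omega=\widetilde N\int_{\delta x}^\infty e^{-\eta V}d\chi$. The left side of \eqref{LDb} is then at most
\[
\widetilde N\big[(1+\omega)^n+\omega^{n-1}\big]\,e^{-(1-\eta)\lambda\inf\mathcal C}.
\]
The term $\omega^{n-1}$ accounts for $j=n$. The prefactor is bounded because $n\omega\to0$.

In the infimum, every $y_i$ is at most $a'$, and the total $y=\sum_iy_i$ is at least $a$. If $y\le a'$, we use $\sum_iy_i^\beta\ge y^\beta$. If $y>a'$, we transfer length to the largest jump until it equals $a'$, and merge the others. Neither step raises the concave sum, so $\sum_iy_i^\beta\ge(a')^\beta+(y-a')^\beta$. These two cases give the two entries of \eqref{LDb}, with $\nu'$ in place of $\nu$. Finally let $\eta\downarrow0$ and $\nu'\downarrow\nu$. The minima converge because the costs are continuous and coercive, and increase to their limit.

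\emph{A tail bound.} Take $R=u'x$ and $s=V(R)/2R$ in the first bound of \eqref{chernoff}. For a large constant $u_0$, all $u'\ge u_0$ and large $x$, we have $ns^2\le V(R)/4$, and so
\begin{equation}
\label{tail}
\Prob(S_n\ge u'x)\le n\,\Prob(\chi_1>R)+e^{-V(R)/2+ns^2}\le2e^{-\lambda(u')^\beta/4}.
\end{equation}

\emph{Proof of \eqref{LDa}.} The upper bound is \eqref{LDb} with $a=0$ and $a'=\infty$. For the lower bound we use two published facts. First, for $\nu>0$ and $u'>0$, Theorem 3 of Ref.~\cite{BKLP} states, in our notation, that $\Prob(S_n\ge u'x)\asymp e^{-\lambda I(u')}$. It is formulated for a fixed ratio $x/n^{1/(2-\beta)}$, and extends to convergent ratios by monotonicity. For $\nu=0$ the corresponding lower bound follows from $\Prob(S_n\ge u'x)\ge\frac12\Prob(\chi_1\ge u'x)$. Second, a convolution of symmetric unimodal densities is symmetric and unimodal \cite{Wintner}. Thus, for $u'>u$ and a sufficiently large $u_0$, Eq.~\eqref{tail} gives
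\[
\phi(X|n)\ge\frac{\Prob(u'x\le S_n\le u_0x)}{u_0x}\gtrsim e^{-\lambda I(u')} .
\]
Now let $u'\downarrow u$. Since $I$ is continuous and the sequence $X$ was arbitrary, \eqref{LDa} is uniform for $u$ in compact sets.

\emph{Proof of \eqref{LDc}.} We have $\mu_L(n)/x^L=2x\int_0^\infty u^L\phi(ux|n)\,du$. The range $u<\delta$ contributes at most $\delta^L$. By \eqref{tail} and an integration by parts, the range $u>u_0$ contributes $\lesssim e^{-\lambda(u_0^\beta/4-\kappa\log u_0)}$ for large $u_0$. Both are exponentially smaller than $e^{-\lambda D(\kappa)}$ if $\delta$ is small and $u_0$ is large. On $[\delta,u_0]$, Laplace's method and \eqref{LDa} give the claim.

\emph{Proof of \eqref{LDd}.} Fix an integer $r$ with $1/2\nu r<w^\beta$, and split the jumps into $r$ blocks of sizes $n_i\sim n/r$. Apply \eqref{LDa} with $\nu/r$ in place of $\nu$. Uniformly for $|X-x/r|\le r$,
\[
F_{wx}(X|n_i)\ge\phi(X|n_i)-nf(wx)\gtrsim e^{-\lambda/2\nu r}.
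\]
The function $F_{wx}(\cdot|n)$ is the convolution of these $r$ functions. Restricting its $r-1$ integration variables to unit intervals around $x/r$ proves \eqref{LDd}.

\section{The coefficients $d_l$ at large order}
\label{app:d}

Positivity in \eqref{d} gives $f(x)d_Lv^L\le f(x-vx)$, and hence $f(x)d_L\lesssim e^{-\lambda A(\kappa)}$.

For the converse, the numbers $\pi_l=d_lv^lf(x)/f(x-vx)$ form a probability distribution. By \eqref{d}, its mean is $\lambda vh(1-v)$, and its variance is $O(\lambda)$ when $v$ stays away from $1$. Choose $v$ so that the mean equals $L-\lambda^{2/3}$. Then $v\to v(\kappa)$. By Chebyshev's inequality, some $l\in[L-2\lambda^{2/3},L]$ has $\pi_l\ge1/\lambda$.

Differentiating \eqref{d} and comparing coefficients gives $(l+1)d_{l+1}\ge\beta\lambda d_l$. Therefore $\pi_{l+1}\ge c\pi_l$ for all $l<L$, and $\pi_L\ge e^{-O(\lambda^{2/3})}$. It follows that $f(x)d_L=\pi_Lv^{-L}f(x-vx)\gtrsim e^{-\lambda A(\kappa)}$.

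\section{The variational problem}
\label{app:var}

\emph{The rate function.} We first collect the standard properties of $I$ \cite{BKLP,Smith}. Let $\nu>0$, $u_c=(\nu/\nu_c)^{1/(2-\beta)}$ and $U(y)=y+\nu h(y)$. The function $U$ is strictly convex and diverges at $0$ and at $\infty$. For $0<y\le u$ we have $\nu J_u'(y)=U(y)-u$. Hence $J_u$ either increases throughout, or increases, decreases and increases again. In the second case its positive local minimum is the larger root $Y(u)$ of $U(y)=u$.

The inequality $J_u(y)\le J_u(0)$ is equivalent to $u\ge\nu y^{\beta-1}+y/2$. The right side attains its minimum value $u_c$ at $Y_c=[2(1-\beta)\nu]^{1/(2-\beta)}=y_cu_c$, and $U'(Y_c)=1-\beta/2>0$. Thus the minimizer of $J_u$ is $0$ for $u<u_c$ and $Y(u)$ for $u>u_c$. At $u=u_c$ there are two minimizers, $0$ and $Y_c$. The function $Y$ is increasing, and
\[
I'(u)=u/\nu\quad(0<u<u_c),\qquad I'(u)=h(Y(u))\le\frac{u_c-Y_c}{\nu}\quad(u>u_c).
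\]
On the second branch, $uI'(u)=\beta Y^\beta+\nu\beta^2Y^{2\beta-2}$. Its derivative in $Y$ is $\beta^2Y^{\beta-1}[1-(Y_c/Y)^{2-\beta}]>0$. So $uI'(u)$ increases strictly to infinity on this branch, starting from
\begin{equation}
\label{kc}
\kappa_c=u_ch(Y_c)=\beta y_c^{\beta-1}u_c^\beta=(1-y_c)u_c^2/\nu .
\end{equation}
For $\nu=0$ only the second branch exists, with $Y(u)=u$ and $u_c=\kappa_c=0$.

\emph{The shape of $\Theta$.} Let $u=u(\kappa)$ be a minimizer in $D(\kappa)$. It cannot be $u_c$, where $I'$ jumps downwards, so $uI'(u)=\kappa$. This equation has at most one root on each branch. Comparing the optimality conditions for two values of $\kappa$ shows that $u(\kappa)$ is nondecreasing. It therefore changes branch at most once, by an upward jump, and it lies on the first branch for $\kappa\le\kappa_c$. The function $\Theta$ is continuous, and away from this jump
\[
\Theta'(\kappa)=\log\frac{v(\kappa)}{u(\kappa)} .
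\]
By \eqref{v}, $\Theta'>0$ if and only if $u<1$ and $h(1-u)<I'(u)$. This condition reads
\begin{equation}
\label{sign}
U(1-u)<1\quad\text{on the first branch},\qquad u+Y(u)<1\quad\text{on the second}.
\end{equation}

Let $0<\nu\le\nu_c$. Then $y_1=Y(1)\ge Y_c$, and
\[
\kappa_1=\nu h(y_1)^2\le(u_c-Y_c)h(Y_c)<\kappa_c .
\]
At $\kappa_1$ we thus have $u=v=1-y_1$, which gives $\Theta(\kappa_1)=J_1(y_1)=I(1)$. Since $U$ is convex with $U(y_1)=1$ and $U'(y_1)>0$, the first condition in \eqref{sign} holds on an interval of $u$ that starts at $1-y_1$. The second condition, once it fails, fails for all larger $u$. The upward jump of $u$ can only lower $\Theta'$. Hence $\Theta'$ changes sign exactly once on $(\kappa_1,\infty)$, from positive to negative.

For $\nu=0$ we have $\kappa_1=0$, $\Theta(0^+)=1$ and $\kappa=\beta u^\beta$, and \eqref{sign} becomes $u<1/2$. The maximum is at $u=v=1/2$, so $\kappa_*=\beta2^{-\beta}$ and $\Theta(\kappa_*)=2^{1-\beta}$.

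\emph{Proof of \eqref{gap}.} For the orders \eqref{orders} we have $u_c=1/p$, $(1-y_c)u_c^2\le1$ and $\kappa=\max\{\beta2^{-\beta},\kappa_c\}$. In particular $\kappa>\kappa_1$ when $\nu\le\nu_c$.

We claim that $uI'(u)>\kappa$ for $u>1$, $u\ne u_c$. If $\nu\le\nu_c$, then $uI'(u)>h(y_1)\ge\max\{\beta,\kappa_c\}$. If $\nu>\nu_c$, then $\kappa=\kappa_c\le1/\nu$ by \eqref{kc}, and the claim holds on both branches. Thus a minimizer $u$ in $D(\kappa)$ satisfies $u\le1$.

Let $y$ minimize $J_u$. Choosing $v=u$ in $A(\kappa)$ gives
\[
\Theta(\kappa)\ge(1-u)^\beta+J_u(y)\ge J_1(1-u+y)\ge I(1).
\]
Equality in the first step requires $u=v(\kappa)<1$. Equality in the second then requires $y=0$. Equality in the third requires $1-u$ to be a positive minimizer of $J_1$, that is, $\nu\le\nu_c$ and $1-u=y_1$. By \eqref{v} this would force $\kappa=\kappa_1$, which we have excluded. Hence $\Theta(\kappa)>I(1)$.

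\begin{thebibliography}{99}
\bibitem{Chistyakov} V.~P.~Chistyakov, A theorem on sums of independent positive random variables and its applications to branching random processes, Theory Probab. Appl. \textbf{9}, 640 (1964).
\bibitem{VBB} A.~Vezzani, E.~Barkai and R.~Burioni, Single-big-jump principle in physical modeling, Phys. Rev. E \textbf{100}, 012108 (2019).
\bibitem{Nagaev68} A.~V.~Nagaev, Local limit theorems taking into account large deviations in the case when Cram\'er's condition does not hold, Litovsk. Mat. Sb. \textbf{8}, 553 (1968).
\bibitem{Nagaev69} A.~V.~Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold. I, II, Theory Probab. Appl. \textbf{14}, 51 and 193 (1969).
\bibitem{Rozovskii} L.~V.~Rozovskii, Probabilities of large deviations on the whole axis, Theory Probab. Appl. \textbf{38}, 53 (1994).
\bibitem{BM} A.~A.~Borovkov and A.~A.~Mogul'skii, Integro-local and integral theorems for sums of random variables with semiexponential distributions, Sibirsk. Mat. Zh. \textbf{47}, 1218 (2006).
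\bibitem{BKLP} F.~Brosset, T.~Klein, A.~Lagnoux and P.~Petit, Large deviations at the transition for sums of Weibull-like random variables, in \emph{S\'eminaire de Probabilit\'es LI} (Springer, 2022); arXiv:2007.08164.
\bibitem{SS} L.~Saulis and V.~A.~Statulevi\v{c}ius, \emph{Limit Theorems for Large Deviations} (Kluwer, Dordrecht, 1991).
\bibitem{Borovkov} A.~A.~Borovkov, Large deviation probabilities for random walks with semiexponential distributions, Siberian Math. J. \textbf{41}, 1061 (2000).
\bibitem{BMc} Ph.~Barbe and W.~P.~McCormick, Asymptotic expansions for infinite weighted convolutions of rapidly varying subexponential distributions, Probab. Theory Relat. Fields \textbf{141}, 155 (2008).
\bibitem{LBBB} H.~Lam, J.~Blanchet, D.~Burch and M.~Z.~Bazant, Corrections to the central limit theorem for heavy-tailed probability densities, arXiv:1103.4306 (2011).
\bibitem{Smith} N.~R.~Smith, Subleading-order theory for condensation transitions in large deviations of sums of independent and identically distributed random variables, J. Stat. Mech. (2025) 073202; arXiv:2503.19581.
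\bibitem{BH} A.~Bassanoni and O.~Hamdi, Beyond the big jump: a perturbative approach to stretched-exponential processes, J. Stat. Mech. (2026) 053202; arXiv:2603.01829. Our comparisons refer to the arXiv text.
\bibitem{Burov} S.~Burov, A Gaussian-remainder hierarchy for sums of random variables with big-jump statistics, arXiv:2607.12357 (2026).
\bibitem{BerryHowls} M.~V.~Berry and C.~J.~Howls, Hyperasymptotics for integrals with saddles, Proc. R. Soc. Lond. A \textbf{434}, 657 (1991).
\bibitem{Wintner} A.~Wintner, \emph{Asymptotic Distributions and Infinite Convolutions} (Edwards Brothers, Ann Arbor, 1938).
\end{thebibliography}

\end{document}
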